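\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\forces}{\Vdash}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\JJ}{{\mathbb J}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LP}{L({\mathcal P}(\kappa))}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\newcommand{\clm}[1]{\bigskip{\bf Claim #1}\quad}
\newcommand{\pfc}[1]{Proof of Claim #1:\quad}
\newcommand{\eoc}[1]{\quad$\square$ (Claim #1)}

\begin{document}

\begin{center}
{\large Perfect Sets Versus Perfect Cliques\\
in Generalized Baire Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

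\bigskip

\begin{quote}
\centerline{Abstract}
\small
Let $\kappa$ be a regular uncountable cardinal. A set $X\subseteq\kappa^\kappa$ has the perfect set property if it has at most $\kappa$ elements or contains a copy of $2^\kappa$. It satisfies the open graph dichotomy if every open graph on $X$ has a $\kappa$--coloring or a perfect clique. From one inaccessible cardinal above $\kappa$ we show that (1) consistently, all closed sets have the perfect set property and some analytic set does not, (2) consistently, all sets in $\LP$ have the perfect set property and the open graph dichotomy fails for a closed set, (3) Silver's dichotomy for Borel equivalence relations on $\kappa^\kappa$ holds in the L\'evy model. The proof of (2) also separates the open dihypergraph dichotomies of any two infinite dimensions. The dichotomy in (3) was previously obtained from $0^{\#}$.
\end{quote}

\section{Introduction}

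Throughout, $\kappa$ is a regular uncountable cardinal. A set or a sequence is {\em short} if its size is less than $\kappa$. A {\em word} is an element of $\kappa^\kappa$. The basic open sets consist of all words extending a given $u\in\kappa^{<\kappa}$, and $lh(u)$ denotes the length of $u$. A subtree of $\kappa^{<\kappa}$ is a subset closed under initial segments, so a closed set is the set $[T]$ of $\kappa$--branches of a subtree $T$. We identify $(\kappa^\kappa)^2$ with $\kappa^\kappa$. The {\em analytic} sets are the projections of closed sets. The {\em Borel} sets are generated from the basic open sets by complements and intersections of $\kappa$ sets. All our final models satisfy $\kappa^{<\kappa}=\kappa$.

An {\em embedding} is an order preserving map $e:2^{<\kappa}\to\kappa^{<\kappa}$ such that $e(s\cat0)$ and $e(s\cat1)$ are always incomparable. Put $e(b)=\bigcup_{\xi<\kappa}e(b\res\xi)$ for $b\in2^\kappa$. The set of all $e(b)$ is called {\em perfect}. An easy recursion shows that the range of any continuous injection of $2^\kappa$ contains a perfect set. A set $X$ has the {\em perfect set property}, $PSP(X)$, if $|X|\leqslant\kappa$ or $X$ has a perfect subset.

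Let $d$ be a cardinal with $2\leqslant d\leqslant\kappa$. A $d$--{\em dihypergraph} on $X$ is a set $\HH\subseteq X^d$ of nonconstant sequences. A set $Y\subseteq X$ is {\em independent} if $Y^d\cap\HH=\emptyset$. A {\em homomorphism} is a map $f:d^\kappa\to X$ such that $\langle f(b_j):j<d\rangle\in\HH$ whenever, for some $s$, each $b_j$ extends $s\cat j$. The {\em open dihypergraph dichotomy} $ODD^d(X)$ says that for every $d$--dihypergraph which is open in the box topology of $X^d$, either $X$ is a union of $\kappa$ independent sets or there is a continuous homomorphism. The {\em open graph dichotomy} $OGD(X)$ is the case of symmetric $\HH$ and $d=2$, where the second alternative amounts to a perfect clique. For $d\leqslant d'$ one has
\[ODD^{d'}(X)\Rightarrow ODD^d(X)\Rightarrow OGD(X)\Rightarrow PSP(X).\]
Finally, {\em Silver's dichotomy} says that every Borel equivalence relation on $\kappa^\kappa$ has at most $\kappa$ classes or a perfect set of pairwise inequivalent words.

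On the classical Baire space, $OGD$ and $ODD^\omega$ are theorems for analytic sets [Fe] [CMS]. At $\omega_1$ a Kurepa tree or a Jech--Kunen tree already gives a closed set without $PSP$. Hence $PSP$ for closed subsets of $\omega_1^{\omega_1}$ implies, by a theorem of Solovay (see [Je]), that $\omega_2$ is inaccessible in $L$. The positive results go back to Silver [Si] and use the L\'evy collapse of an inaccessible cardinal to $\kappa^+$. In that model Schlicht [Sc] proved $PSP$ for all sets definable from a $\kappa$--sequence of ordinals. Schlicht and Szir\'aki [SS] proved $ODD^d$ there for the same sets and all $d<\kappa$, and they obtained $d=\kappa$ from a Mahlo cardinal. Friedman [Fr] proved the consistency of Silver's dichotomy from $0^{\#}$, and this is still the bound quoted in the recent paper [CS].

Since the perfect set and dihypergraph dichotomies all come from the same forcing, their consistency proofs do not tell them apart. Does $PSP$ for closed sets imply $PSP$ for analytic sets? Does $PSP$ for all definable sets imply $OGD$, and does the dimension in $ODD^d$ matter? Is an inaccessible cardinal enough for Silver's dichotomy? We refer to [KLLS] and [SS] for this circle of problems. The Hurewicz dichotomy was separated from $PSP$ in [LMS], but to our knowledge the questions above have remained open.

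Our main tool is an idea of Jin and Shelah [JS, \S2]. To obtain a Jech--Kunen tree without Kurepa subtrees, they make a tree complete at the levels outside a stationary set $S$ and cut off unwanted branches at the levels in $S$. The cuts leave only the generic branches, while completeness keeps a product of copies of the tree closed enough for splitting arguments. We cut a tree of pairs in this way, and use the cuts to control which perfect sets can exist. As in the canary tree of Mekler and Shelah [MS], only one sequence is forbidden at each level.

In \S1 we show that $PSP$ for closed sets does not imply $PSP$ for analytic sets. In \S2 we show that $PSP$ for all sets in $\LP$ does not imply $OGD$ for closed sets, and we separate the infinite dimensions. In \S3 we prove Silver's dichotomy in the L\'evy model. Each result uses one inaccessible cardinal, which for $\kappa=\omega_1$ is optimal by Solovay's theorem.

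Models are countable transitive models of $Z\!F\!C$. Posets have a largest element, and $q\leqslant p$ means that $q$ is stronger. A poset is $\kappa$--{\em closed} if short decreasing sequences have lower bounds. It is $\kappa$--{\em strategically closed} if, when two players build a decreasing sequence, the player Even, who moves at even and limit stages, has a strategy which keeps the play going for $\kappa$ moves. We write $Lv(\lambda,\kappa)$ for the L\'evy collapse of $\lambda$ to $\kappa^+$ with short conditions. For the standard facts on iterations and quotients see [C].

\section{Yes Closed Sets, No Analytic Sets}

The plan is to define a tree $\JJ$ whose branches are pairs consisting of a word and a club, and to force with many copies of $\JJ$ alongside the L\'evy collapse. The generic words will be the only words which occur in branches, so they will form an analytic set without $PSP$. A closed set cannot behave like this. If one of its new points depends only on the words and the collapse, then it is added by closed forcing. If it depends on the clubs, then the clubs can be varied while the words stay fixed.

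Call a poset {\em distributive} if every short family of dense open sets has dense intersection. Such a poset adds no short sequences, and every short subset of a generic filter has a lower bound in the filter.

Let $\theta$ be a large regular cardinal. A short $N\prec H(\theta)$ with $\kappa\in N$ is {\em suitable} if $\delta_N=N\cap\kappa$ is an ordinal. The suitable models form a club in $[H(\theta)]^{<\kappa}$, and a short element of a suitable model is a subset of it. A {\em state} for a poset $\PP$ is a pair $(N,g)$, where $N$ is suitable, $\PP\in N$, and $g$ is a filter on $\PP\cap N$ meeting every dense set in $N$. Its {\em height} is $\delta_N$. If $\dot w\in N$ names a function from $\kappa$ into the ground model, then $\dot w^g$ is the function on $\delta_N$ whose values are decided by $g$. A lower bound of $g$ forces that $\dot w\res\delta_N=\dot w^g$ and that $\delta_N$ lies in every club of $\kappa$ named in $N$.

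\begin{lemma}
Every model has an extension $M$, by a $\kappa$--closed poset of size $2^{<\kappa}$, in which $\kappa^{<\kappa}=\kappa$ and there are a set $S\subseteq\kappa$ of ordinals of cofinality $\omega$ and functions $a_\delta\in\kappa^\delta$, for $\delta\in S$, with the following properties.

(1) The poset $\TT$ of closed bounded subsets of $\kappa\smallsetminus S$, ordered by end--extension, adds no short sequences.

(2) Let $\PP$ be distributive, let $p\in\PP$, let $\dot w$ name a word and let $\CC$ be a club of suitable models. Then there is a state $(N,g)$ of some height $\delta\in S$ such that $\dot w\in N\in\CC$, $p\in g$ and $\dot w^g=a_\delta$.
\end{lemma}

\pf Force with short sequences $\langle Z_\xi:\xi<\gamma\rangle$, where each $Z_\xi$ is either a blank or, if $cf(\xi)=\omega$, possibly a subset of $\xi$. Let $S$ be the set of places where the generic sequence is not blank. The usual density argument, with a decreasing $\omega$--sequence of conditions, shows that $\langle Z_\delta:\delta\in S\rangle$ is a $\diamondsuit_S$--sequence. In particular $\kappa^{<\kappa}=\kappa$. In the iteration of this poset with $\TT$, the pairs $(p,\check c)$ with $lh(p)=\max(c)+1$ form a dense set. This set is $\kappa$--closed, since we may put a blank at a limit. This gives (1).

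Let $\delta\in S$. Suppose that $Z_\delta$ codes a relation on $\delta$ which is isomorphic to membership on a transitive set $\bar N$, with $0,1,2$ corresponding to $\bar\PP,\bar p,\bar w$. Suppose also that some $\bar N$--generic filter on $\bar\PP$ contains $\bar p$ and interprets $\bar w$ as a function from $\delta$ to $\delta$. Then choose such a filter and let $a_\delta$ be that function. In all other cases let $a_\delta$ be constantly $0$.

For (2) take a continuous $\in$--chain $\langle N_i:i<\kappa\rangle$ in $\CC$ with $\PP,p,\dot w\in N_0$. Let $\pi:\kappa\to\bigcup_iN_i$ be a bijection sending $0,1,2$ to $\PP,p,\dot w$. There is a $\delta\in S$ such that $\pi[\delta]=N_\delta$, $N_\delta\cap\kappa=\delta$, and $Z_\delta$ codes the pullback of membership on $N_\delta$. Let $\langle i_n:n\in\omega\rangle$ increase to $\delta$. By distributivity choose $p\geqslant p_0\geqslant p_1\geqslant\cdots$ so that $p_n\in N_{i_{n+1}}$ lies in every dense open set belonging to $N_{i_n}$. These conditions generate an $N_\delta$--generic filter. So $a_\delta$ was defined by the first clause, and the preimage of the chosen filter under the transitive collapse is the required $g$.\quad$\square$

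\bigskip

For this section and the next fix such $M$, $S$ and $\langle a_\delta:\delta\in S\rangle$, together with a cardinal $\lambda>\kappa$ which is inaccessible in $M$. The letter $C$ denotes a $\TT$--generic club. A generic extension $W$ of $M$ is {\em good} if every $W[C]$ has the same short sequences of ordinals as $M$. A poset in $W$ is {\em almost closed} if it is $\kappa$--strategically closed in every $W[C]$.

\begin{lemma}
If $W$ is good and $\PP\in W$ is almost closed, then $\PP$ is distributive in $W$ and every $\PP$--generic extension of $W$ is good.
\end{lemma}

\pf A short family of dense open sets from $W$ has dense intersection in $W[C]$, hence in $W$. Also $W[G][C]=W[C][G]$ has no new short sequences.\quad$\square$

\bigskip

Let $\JJ$ consist of the pairs $(u,c)$ such that

(1) $u\in\kappa^{<\kappa}$, and $c$ is a closed set of ordinals with minimum $0$ and maximum $lh(u)$,

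(2) $u\res\delta\not=a_\delta$ for every $\delta\in c\cap S$.

\noindent The order is end--extension in both coordinates. A chain in $\JJ$ whose lengths converge to $\delta$ has a lower bound unless $\delta\in S$ and its first coordinates converge to $a_\delta$. Any $(u,c)$ can be extended by prolonging $u$ arbitrarily to a length outside $S$ and adding that length to $c$.

Let $X_*$ be the set of all pairs of words $(w,z)$ such that $z$ is strictly increasing and continuous and $w\res\delta\not=a_\delta$ for all $\delta\in S\cap ran(z)$. This is a closed set, and membership in it is absolute. Let $A_*$ be its projection to the first coordinate. Both sets are reinterpreted in each model.

\begin{lemma}
In $M$ let $\PP$ be the product of $Lv(\lambda,\kappa)$ and $\lambda$ copies of $\JJ$, with short supports. Then $\PP$ is almost closed and $\lambda$--c.c. If $G$ is generic and $(w_i,C_i)$ is the pair added by the $i$--th copy, then $A_*=\{w_i:i<\lambda\}$ in $M[G]$.
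\end{lemma}

\pf In $M[C]$ the conditions all of whose nontrivial $\JJ$--coordinates have length in $C$ form a dense $\kappa$--closed set. The chain condition follows from the $\Delta$--system lemma. The club $C_i$ witnesses that $w_i\in A_*$.

The converse follows the proof of [JS, Claim 8.1]. Suppose $p$ forces that $\dot w$ differs from every $\dot w_i$ and that the club $\dot D$ witnesses $\dot w\in A_*$. Take $(N,g)$ and $\delta$ from Lemma 1(2), with $\dot D$ and $\langle\dot w_i:i<\lambda\rangle$ in $N$. For each $i\in N\cap\lambda$ the filter $g$ decides a place below $\delta$ where $\dot w$ and $\dot w_i$ differ, so $\dot w_i^g\not=a_\delta$. Take the coordinatewise union of $g$, and add $\delta$ to the closed set in each coordinate $i\in N\cap\lambda$. The result is a condition below $p$. It forces $\delta\in\dot D\cap S$ and $\dot w\res\delta=a_\delta$, a contradiction.\quad$\square$

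\bigskip

The next lemma is Silver's splitting argument. We need it when the closure of the poset is visible only in a larger model.

\begin{lemma}
Let $W\subseteq W'$ have the same short sequences. In $W$ let $T$ be a subtree of $\kappa^{<\kappa}$, and let $q\in\QQ$ force that $\dot b\in[T]\smallsetminus W$. If $\QQ$ has a dense $\kappa$--closed subset in $W'$, then $[T]$ has a perfect subset in $W'$.
\end{lemma}

\pf Work in $W'$ with the forcing relation of $W$. For $s\in2^{<\kappa}$ choose $q_s\leqslant q$ in the dense set, decreasing along branches, and $e(s)\in T$ with $q_s\forces e(s)\subseteq\dot b$. Since $\dot b$ is forced to be new, $q_s$ has two extensions which force incomparable prolongations of $e(s)$ into $\dot b$. This is the successor step. At a limit let $q_s$ be a lower bound and let $e(s)$ be the union of the earlier values. It lies in $T$ because $q_s$ forces it to be an initial segment of $\dot b$. Then $e$ is an embedding into $T$.\quad$\square$

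\begin{theorem}
If there is an inaccessible cardinal above $\kappa$, then in a generic extension with no new short sequences every closed set, and every Borel set, has the perfect set property, and some analytic set does not.
\end{theorem}

\pf Let $M[G]$ be the model of Lemma 3. In it $\lambda=\kappa^+=2^\kappa$. Let $G_\gamma$ be the restriction of $G$ to the coordinates below $\gamma$, both in the collapse and among the copies of $\JJ$. Every subset of $\kappa$ lies in some $M[G_\gamma]$ with $\gamma<\lambda$, and each of these models contains only $\kappa$ words, as counted in $M[G]$.

The analytic set $A_*$ has size $\kappa^+$. Let $e$ be an embedding, say $e\in M[G_\gamma]$. Let $b\in2^\kappa\smallsetminus M[G_\gamma]$ be added by a later coordinate of the collapse. Since $b$ can be recovered from $e$ and $e(b)$, we have $e(b)\in M[G_\gamma][b]\smallsetminus M[G_\gamma]$. Each $w_i$ either lies in $M[G_\gamma]$ or is generic over $M[G_\gamma][b]$. So $e(b)\notin A_*$, and $A_*$ has no perfect subset.

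Now suppose $|[T]|>\kappa$. Choose $\gamma$ with $T\in W_0=M[G_\gamma]$, and choose $b\in[T]\smallsetminus W_0$. Let $W_1$ be obtained from $W_0$ by adding the rest of the collapse and $\langle w_i:\gamma\leqslant i<\lambda\rangle$. In $W_1$ let $\QQ_i$ be the poset of closed bounded sets which contain $0$ and avoid $\{\delta\in S:w_i\res\delta=a_\delta\}$. Let $\QQ$ be the short support product of the $\QQ_i$ for $\gamma\leqslant i<\lambda$.

Separating the two coordinates of $\JJ$ densely embeds the remaining part of $\PP$ into a two--step iteration. The first step adds the collapse and the words by initial segments. It is $\kappa$--closed and yields $W_1$. The second step is $\QQ$.

If $b\in W_1$, apply Lemma 4 to $W_0$ and the first step. If $b\notin W_1$, apply it to $W_1$ and $\QQ$. This is possible because in $M[G]$ the set
\[\{q\in\QQ:\max q(i)\in C_i\mbox{ for every $i$ in the support of }q\}\]
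is dense and $\kappa$--closed. In both cases $[T]$ has a perfect subset in $M[G]$.

Every Borel set is a continuous injective image of a closed set [LS, Lemma 1.11], so the Borel sets have $PSP$ as well.\quad$\square$

\section{Yes Perfect Sets, No Perfect Cliques}

We now want all definable sets, including $A_*$, to have $PSP$. So we shall add perfect sets of generic branches of $\JJ$, then perfect sets of generic objects for those forcings, and so on. To avoid a perfect clique we make the branches take turns: while one of them grows freely, the others are prolonged by zeros. We first isolate a class of posets for which this is possible. The main work is to show that the class is closed under adding a perfect set of generic filters and under taking the quotient by any one of them. We then iterate all posets in the class.

Fix a cardinal $\mu$ which is either $2$, or infinite, regular and at most $\kappa$. A {\em slalom} is a function $\varphi$ on $\kappa$ such that $\varphi(\xi)\subseteq\kappa\smallsetminus\{0\}$ and $|\varphi(\xi)|<\mu$ for all $\xi$. The {\em empty} slalom has all values $\emptyset$. A sequence $w$ {\em follows} $\varphi$ if $w(\xi)\in\varphi(\xi)\cup\{0\}$ for every $\xi<lh(w)$. We use the same term for initial parts of slaloms.

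In a good model let $\PP$ be distributive and let $\Phi$ be a set of $\PP$--names for slaloms. Let $(N,g)$ be a state of height $\delta$. It is {\em blocked} by $\Phi$ if $\delta\in S$ and $a_\delta$ follows $\varphi^g$ for some $\varphi\in\Phi\cap N$. A lower bound of $g$ {\em rests until} $\gamma$ if it forces
\[\varphi(\xi)=\emptyset\quad\mbox{for all }\varphi\in\Phi\cap N\mbox{ and all }\xi\in[\delta,\gamma).\]
Call $\PP$ {\em tame} if it is distributive and there are a set $\Phi$ and a club $\CC$ of suitable models with the following property.

\begin{quote}
If $N\in\CC$ and $(N,g)$ is a state which is not blocked by $\Phi$, then for every $\gamma<\kappa$ the filter $g$ has a lower bound which rests until $\gamma$.
\end{quote}

This refines Shelah's notion of completeness on a stationary set [Sh, Chapter V]. We call $\Phi$ a {\em witness}. We may assume that it consists of nice names and includes a name for the empty slalom. The requirement on $N$ depends only on its intersection with $\kappa\cup\PP\cup{\mathcal P}(\PP)\cup\Phi$. So the choice of a large $\theta$ is immaterial, and the requirement also holds for every suitable submodel of a larger $H(\theta')$ which contains $\PP$, $\Phi$ and $\CC$. The part of a tame poset below a condition is tame.

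\begin{lemma}
(1) In every good model the posets $\JJ$ and $(\nu^{<\kappa},\supseteq)$ are tame.

(2) If $\PP$ is tame in $M$ with witness $\Phi$, and $G$ is $\PP$--generic, then in $M[G]$ every word in $A_*$ follows $\varphi^G$ for some $\varphi\in\Phi$.
\end{lemma}

\pf (1) For $\nu^{<\kappa}$ only the empty slalom is needed. The poset $\JJ$ is almost closed as in Lemma 3. If $\dot w$ names its generic word, use the slalom $\xi\mapsto\{\dot w(\xi)\}\smallsetminus\{0\}$. A state of height $\delta$ which is not blocked has $\delta\notin S$ or $\dot w^g\not=a_\delta$. So $g$ has a lower bound of length $\delta$, and we can prolong it by zeros.

(2) Suppose $p$ forces that $\dot w$ follows no $\varphi\in\Phi$ and that $\dot D$ witnesses $\dot w\in A_*$. Take $(N,g)$ and $\delta$ from Lemma 1(2), with $\dot D\in N\in\CC$. For each $\varphi\in\Phi\cap N$ the filter $g$ decides a place below $\delta$ at which $\dot w$ fails to follow $\varphi$. So the state is not blocked. A lower bound of $g$ forces $\delta\in\dot D\cap S$ and $\dot w\res\delta=a_\delta$, a contradiction.\quad$\square$

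\begin{lemma}
Let $W\subseteq W'$ be good, and let $\PP$ be tame in $W$.

(1) In $W$, for every $p\in\PP$ and every club $\CC$ of suitable models, there is a state $(N,g)$ with $N\in\CC$, $p\in g$ and $\delta_N\notin S$.

(2) In $W'$ the poset $\PP$ is almost closed and tame.
\end{lemma}

\pf We may assume that $\CC$ witnesses tameness. Consider the following strategy in $W'[C]$. At move $i$, given a lower bound $q$ of the earlier moves, Even chooses $N_i\in\CC$ which contains $q$ and the earlier moves and includes the earlier $N_j$. She also makes sure that $N_i$ contains a point of $C$ above all the earlier $\delta_{N_j}$. Then she plays an extension of $q$ lying in every dense open set which belongs to $N_i$.

At a limit move the play so far is in $W$. The union $N$ of the models is in $\CC$, and the moves generate a filter $g$ such that $(N,g)$ is a state. Its height is in $C$, so it is not blocked and the play can continue. Thus $\PP$ is almost closed in $W'$, and hence distributive there. The first $\omega$ moves of a play below $p$ give (1).

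The club $\CC$ remains a club in $W'$, since there are no new short sequences. So for club many suitable $N'$ in $W'$ we have $N=N'\cap H(\theta)^W\in\CC$. If $(N',g)$ is a state, then $(N,g)$ is a state in $W$ with the same height and the same names from the witness. Hence the same witness works in $W'$.\quad$\square$

\bigskip

By shrinking $\CC$ we can require the model in (1) to include any given short set.

\begin{lemma}
In a good model $W$, a short support iteration $\PP_\nu$ of tame posets $\dot\QQ_\xi$, $\xi<\nu$, is tame.
\end{lemma}

\pf We show first, by induction on $\nu$, that $\PP_\nu$ is dense in the short support iteration $\PP'_\nu$ of the same posets formed in $W[C]$, and that it is almost closed. Assume this below $\nu$. Then $\PP'_\nu$ is well defined and each $W[G_\xi]$ is good. By Lemma 7 each $\QQ_\xi$ is $\kappa$--strategically closed in $W[G_\xi][C]$. So $\PP'_\nu$ is $\kappa$--strategically closed, by the coordinatewise strategy.

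Below a given condition of $\PP'_\nu$ play $\omega$ moves $p_0\geqslant p_1\geqslant\cdots$ according to this strategy. Let the opponent, in answer to $p_n$, decide for every $\xi$ in the support of $p_n$ a $\PP_\xi$--name $\tau_{n,\xi}\in W$ such that $p_n(\xi)=\tau_{n,\xi}$. This equality is then forced by $p_{n+1}\res\xi$. The array of these names is short, so it lies in $W$. There let $q(\xi)$ name a lower bound of the $\tau_{n,\xi}$ if there is one, and the largest element otherwise. Let $q$ be trivial outside the supports of the $p_n$. By induction on $\xi$, the condition $q\res\xi$ is below every $p_n\res\xi$. Indeed, if this holds at $\xi$, then $q\res\xi$ forces that the $p_n(\xi)$ form a play according to the $\xi$--th strategy. So they have a lower bound, and $q(\xi)$ is one. Thus $\PP_\nu$ is dense in $\PP'_\nu$. It is therefore almost closed, and distributive.

Let $\dot\Phi_\xi$ name a witness for $\dot\QQ_\xi$. A $\PP_\xi$--name for a member of $\dot\Phi_\xi$ can be read as a $\PP_\nu$--name for a slalom. Let $\Phi$ consist of all names obtained in this way, up to equivalence. Let $(N,g)$ be a state not blocked by $\Phi$, where $N$ contains the iteration, $\Phi$, and the sequence of names for the witnesses and clubs. Let $\gamma<\kappa$. We define $r$, with support $N\cap\nu$, so that each $r\res\xi$ is below $p\res\xi$ for all $p\in g$.

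Let $\xi\in N\cap\nu$ and $r\res\xi\in G_\xi$. Then $N[G_\xi]$ is suitable and has the same height as $N$. The conditions $p(\xi)^{G_\xi}$, for $p\in g$, generate a filter which makes it a state for $\QQ_\xi$. Every member of $\Phi_\xi\cap N[G_\xi]$ comes from some $\varphi\in\Phi\cap N$, and this filter evaluates it as $\varphi^g$. So the state is not blocked, and we let $r(\xi)$ name a lower bound which rests until $\gamma$. The resulting $r$ is a lower bound of $g$ which rests until $\gamma$.\quad$\square$

\bigskip

For a good model $W$ write $W\lhd W'$ if $W'$ is a generic extension of $W$ by a tame poset in $H(\lambda)^W$. By Lemmas 2, 7 and 8, such a $W'$ is good and $\lhd$ is transitive.

The next lemma is the heart of the section. Its poset consists of short trees of approximations, as do the posets in [JS, Lemma 3] and [MS]. The idea of leaving limit nodes free, in order to control the quotient by an arbitrary new branch, is due to Schlicht [Sc] in the case of closed forcing; see also [SS]. We say that $\langle v_j:j<d\rangle$ {\em extends} $\langle u_j:j<d\rangle$ if $u_j\subseteq v_j$ for every $j$.

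\begin{lemma}
Let $M\lhd W$. In $W$ let $\RR\in H(\lambda)$ be tame, let $\dot x$ name a word, and let $B\subseteq(\kappa^{<\kappa})^d$. Assume either that $2\leqslant d<\mu$, or that $d=2$ and $B$ is the set of all incomparable pairs. Assume also

$(*)$ for every $r\in\RR$ there are $\langle v_j:j<d\rangle\in B$ and $r_j\leqslant r$ such that $r_j\forces v_j\subseteq\dot x$ for all $j<d$.

\noindent Then there is a tame $\EE\in H(\lambda)$ such that every $\EE$--generic extension $W[F]$ contains a strictly increasing map $s\mapsto u_s$ from $d^{<\kappa}$ to $\kappa^{<\kappa}$ with these properties.

(a) For every $s$ the sequence $\langle u_{s\cat j}:j<d\rangle$ extends a member of $B$.

(b) If $W[F]\lhd W'$ and $b\in d^\kappa\cap W'$, then there is an $\RR$--generic filter $G$ over $W$ such that $\dot x^G=\bigcup_{\xi<\kappa}u_{b\upharpoonright\xi}$ and $W[G]\lhd W'$.
\end{lemma}

\pf Fix a witness $\Phi$ and a club $\CC$ for $\RR$, with $\theta<\lambda$ and with $\dot x$ in every member of $\CC$. All states for $\RR$ will have their models in $\CC$. The union of a short increasing chain of states is a state.

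A {\em gap} of a subtree $I$ of $d^{<\kappa}$ is a node of limit length which is not in $I$, although all its proper initial segments are. A condition $p\in\EE$ consists of a tree $I_p$, an ordinal $\gamma_p<\kappa$, and states $(N_s,g_s)$ of heights $\delta_s$, for $s\in I_p$, such that

(1) $I_p$ is a nonempty short subtree of $d^{<\kappa}$, and it contains either all or none of the immediate successors of each of its nodes,

(2) $\delta_s\notin S$ and $\delta_s\leqslant\gamma_p$, and $s\subsetneq t$ implies $N_s\subseteq N_t$, $g_s\subseteq g_t$ and $\delta_s<\delta_t$,

(3) if $s\cat0\in I_p$, then $\langle\dot x^{g_{s\cat j}}:j<d\rangle$ extends a member of $B$,

(4) for every gap $m$ of $I_p$ the state $(N^-_m,g^-_m)=(\bigcup_{s\subsetneq m}N_s,\bigcup_{s\subsetneq m}g_s)$ is not blocked by $\Phi$,

(5) for all $s\in I_p$, $\varphi\in\Phi\cap N_s$ and $\xi<\gamma_p$ the set
\[\psi^p_{s,\varphi}(\xi)=\bigcup\{\varphi^{g_t}(\xi):s\subseteq t\in I_p\mbox{ and }\xi<\delta_t\}\]
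has size less than $\mu$.

Let $q\leqslant p$ if $I_q\supseteq I_p$, the states on $I_p$ are the same, $\gamma_q\geqslant\gamma_p$, every $s\in I_q\smallsetminus I_p$ has $\delta_s>\gamma_p$, and each function $\psi^p_{s,\varphi}$ is an initial part of $\psi^q_{s,\varphi}$. Adjoin a largest element. Notice that raising $\gamma_p$ gives an extension of $p$, in which the functions $\psi^p_{s,\varphi}$ are prolonged by empty sets.

\clm{9.1} Let $h\subseteq\EE$ be short and directed, and let $\delta=\sup\{\gamma_p:p\in h\}$. Let $p_h$ be the union of the trees and states of $h$, with the ordinal $\delta$. Then $p_h$ satisfies all requirements for being a lower bound of $h$, except possibly (4) at gaps $m$ for which $N^-_m\cap\kappa=\delta$. Consequently $\EE$ is almost closed.

\pfc{9.1} Clauses (1)--(3) are clear. Given $s\in I_{p_h}$ and $\xi<\delta$, take $p\in h$ with $s\in I_p$ and $\xi<\gamma_p$. By directedness $\psi^{p_h}_{s,\varphi}(\xi)=\psi^p_{s,\varphi}(\xi)$. This gives (5) and the last requirement in the order. The other requirements in the order also follow from directedness.

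Let $m$ be a gap of $I_{p_h}$. If it is a gap of some $I_p$ with $p\in h$, then (4) holds at $m$. Otherwise every $p\in h$ omits some $s\subsetneq m$, and then $\delta_s>\gamma_p$. So $N^-_m\cap\kappa=\delta$.

It follows that in $W[C]$ the conditions with $\gamma_p\in C$ form a dense $\kappa$--closed set.\eoc{9.1}

\clm{9.2} For each $s\in d^{<\kappa}$ the conditions $p$ with $s\in I_p$ are dense.

\pfc{9.2} We use induction on $lh(s)$. Since $\EE$ is distributive, it is enough to add to a given $p$ either a gap or the immediate successors of a maximal node. Each new state is obtained from Lemma 7(1). We always take its model to include the models below it, and its height to exceed $\gamma_p$ and the lengths of the sequences mentioned. At the end we raise $\gamma_p$ above the new heights.

For a gap $m$, use (4) to find a lower bound $r$ of $g^-_m$ which rests until $\gamma_p$. Give $m$ a state whose filter contains $r$.

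For a maximal node $s$, use $\delta_s\notin S$ to find a lower bound $r$ of $g_s$ which rests until $\gamma_p$. Take $v_j$ and $r_j\leqslant r$ from $(*)$, and take states whose filters contain the $r_j$. If $d<\mu$, give these states to the nodes $s\cat j$.

In the remaining case $d=2$, and $v_0,v_1$ are incomparable. Take another lower bound $r'$ of $g_s$, which rests until an ordinal above the heights of both states. Extend it to force $v\subseteq\dot x$ for some $v$ longer than $v_0$ and $v_1$. Then $v$ is incomparable with some $v_j$. Give the $j$--th state to $s\cat0$, and give $s\cat1$ a state whose filter contains $r'$.

In every case (1)--(3) hold and there are no new gaps. Consider an old function $\psi^p_{t,\varphi}$. Below $\gamma_p$ it does not change, because there a new node contributes either the value of one of its predecessors or the empty set. At $\xi\geqslant\gamma_p$ only new nodes contribute. When $d<\mu$ there are fewer than $\mu$ of them, and $\mu$ is regular. In the remaining case at most one of them contributes a nonempty set. A function $\psi_{t,\varphi}$ with $t$ new has only one contributor. So (5) holds.\eoc{9.2}

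\bigskip

A generic filter $F$ thus assigns a state to every node, and $u_s=\dot x^{g_s}$ satisfies (a). For $s\in d^{<\kappa}$ and $\varphi\in\Phi$ let $\dot\psi_{s,\varphi}$ name the union of the functions $\psi^p_{s,\varphi}$, $p\in F$, if $\varphi\in N_s$, and the empty slalom otherwise. In the rest of the proof, suitable models for $\EE$ and its extensions are assumed to contain all the objects defined so far.

\clm{9.3} The names $\dot\psi_{s,\varphi}$ witness that $\EE$ is tame.

\pfc{9.3} Let $(N,h)$ be a state for $\EE$ of height $\delta$. Then $\gamma_{p_h}=\delta$, $I_{p_h}=d^{<\kappa}\cap N$, and every model occurring in $p_h$ is a subset of $N$. Suppose (4) fails at a gap $m$. By Claim 9.1, $\delta\in S$ and $a_\delta$ follows $\varphi^{g^-_m}$ for some $\varphi\in\Phi\cap N^-_m$. Hence
\[a_\delta\mbox{ follows }\dot\psi_{s,\varphi}^{\,h}\mbox{ for all sufficiently long }s\subsetneq m.\eqno(\dagger)\]
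These names belong to $N$, so $(N,h)$ is blocked. Thus if $(N,h)$ is not blocked, then $p_h$ is a lower bound of $h$. Raising its ordinal to $\gamma$ makes it rest until $\gamma$.\eoc{9.3}

\bigskip

We turn to (b). Write $W'$ as an extension of $W$ by $\KK=\EE*\dot\QQ$, where $\dot\QQ$ is forced to be tame. Let $\dot b$ be a name for $b$ which is forced to lie in $d^\kappa$. Let $\dot G$ name the filter on $\RR$ generated by the $g_s$ for $s\subseteq\dot b$.

Let $\Phi'$ consist of two kinds of $\KK$--names. The first are those which come from a witness for $\dot\QQ$, as in Lemma 8. The second are the names $\dot\psi'_{s,\varphi}$, which denote $\dot\psi_{s,\varphi}$ if $s\not\subseteq\dot b$ and the empty slalom otherwise.

Let $(N,k)$ be a state for $\KK$ of height $\delta$. Let $h$ be the projection of $k$ to $\EE$, and put $m=\dot b^k$. This sequence has length $\delta$ and its proper initial segments lie in $N$. So it is a gap of $I_{p_h}$, and $(N^-_m,g^-_m)$ has height $\delta$ by (2). Write $g(k)$ for $g^-_m$. Each member of $g(k)$ is forced into $\dot G$ by some member of $k$.

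\clm{9.4} Suppose $(N,k)$ is not blocked by $\Phi'$. Let $r$ be any lower bound of $g(k)$ in $\RR$, and let $\gamma<\kappa$. Then $k$ has a lower bound which forces $r\in\dot G$ and rests until $\gamma$ with respect to $\Phi'$.

\pfc{9.4} Let $m'\not=m$ be another gap of $I_{p_h}$. It is incomparable with $m$, so $k$ forces $s\not\subseteq\dot b$ for all sufficiently long $s\subsetneq m'$. If (4) failed at $m'$, then by $(\dagger)$ the state $(N,k)$ would be blocked. So $m$ is the only gap at which (4) can fail.

Add $m$ to $p_h$, with a state such that $N^-_m\subseteq N_m$, $r\in g_m$ and $\delta<\delta_m\notin S$. Raise the ordinal above $\delta_m$ and $\gamma$, and call the result $q$. The node $m$ contributes nothing new below $\delta$, and no other node contributes at or above $\delta$. So $q$ is a condition and a lower bound of $h$. If $s,\varphi\in N$ and $s\not\subseteq m$, then $q$ forces that $\dot\psi_{s,\varphi}$ is empty on $[\delta,\gamma)$.

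As in the proof of Lemma 8, there is a name $\dot q$ such that $(q,\dot q)$ is a lower bound of $k$ which rests until $\gamma$ with respect to the names of the first kind. This condition forces $m\subseteq\dot b$. So it forces that $r\in\dot G$, and that $\dot\psi'_{s,\varphi}$ is empty whenever $s\subseteq m$.\eoc{9.4}

\clm{9.5} The filter $\dot G$ is forced to be $\RR$--generic over $W$. If $G$ is its value in $W'$, then $W[G]\lhd W'$.

\pfc{9.5} Let $D\in W$ be dense in $\RR$ and let $y\in\KK$. By Lemmas 7 and 8 there is a state $(N,k)$ with $y\in k$ and height outside $S$. Then $g(k)$ has a lower bound $r\in D$. By Claim 9.4 some extension of $y$ forces $r\in\dot G$. This proves genericity.

Let $\KK/G$ be the set of conditions which force no member of $G$ out of $\dot G$. We use the standard fact that the generic filters on $\KK/G$ over $W[G]$ are exactly the generic filters on $\KK$ over $W$ which interpret $\dot G$ as $G$. It has three consequences. First, $W'$ is a $\KK/G$--generic extension of $W[G]$. Second, every dense subset of $\KK$ in $W$ meets $\KK/G$ in a dense set. Third, $\KK/G$ is distributive, because every short subset of such a generic filter has a lower bound in the filter.

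It remains to check that $\Phi'$, read as a set of $\KK/G$--names, is a witness. Work in $W[G]$. Fix a large $\theta'$. For club many suitable $N'$ the set $N=N'\cap H(\theta')^W$ is a suitable model in $W$ containing all our objects. Let $(N',k)$ be a state for $\KK/G$ which is not blocked. Then $k\in W$, and $(N,k)$ is a state for $\KK$ which is not blocked. Moreover $g(k)\subseteq G$.

Given $\gamma$, let $Y\in W$ be the set of lower bounds of $k$ in $\KK$ which rest until $\gamma$. Suppose that $Y$ is disjoint from $\KK/G$. Then some $r\in G$ forces over $W$ that $Y$ is disjoint from the quotient of $\KK$ by the $\RR$--generic filter. Since $g(k)$ is a short subset of $G$, we may take $r$ below $g(k)$. By Claim 9.4 some $y\in Y$ forces $r\in\dot G$. A generic filter containing $y$ interprets $\dot G$ as a generic $G'$ with $r\in G'$ and $y\in\KK/G'$. This contradicts the choice of $r$.\eoc{9.5}

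\bigskip

Since $g_{b\upharpoonright\xi}\subseteq G$ for all $\xi$, the word $\dot x^G$ extends every $u_{b\upharpoonright\xi}$. This proves (b).\quad$\square$

\bigskip

In $M$ let $\PP_\lambda$ be a short support iteration of tame posets $\dot\QQ_\xi\in H(\lambda)$ with the following bookkeeping. For every $\gamma<\lambda$, each $\PP_\gamma$--name in $H(\lambda)$ for a tame poset occurs as $\dot\QQ_\xi$ for unboundedly many $\xi<\lambda$. This is legitimate by Lemma 7(2).

The iteration adds no short sequences. It is $\lambda$--c.c., since its proper initial parts are smaller than $\lambda$ and direct limits are taken at cofinality $\kappa$. It collapses every $\nu$ between $\kappa$ and $\lambda$, by Lemma 6(1). Fix a generic $G$. Then $\lambda=\kappa^+=2^\kappa$ in $M[G]$, and every subset of $\kappa$ lies in some $M[G_\gamma]$. For $\gamma\leqslant\eta<\lambda$ the interval $\PP_{[\gamma,\eta)}$ is a short support iteration in $M[G_\gamma]$, so $M[G_\gamma]\lhd M[G_\eta]$.

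The next lemma replaces the absorption property of the L\'evy collapse. Its proof is the back--and--forth argument familiar from Solovay models.

\begin{lemma}
(1) If $\RR\in H(\lambda)$ is tame in $M[G_\eta]$, then there is an $\RR$--generic $k$ over $M[G_\eta]$ such that $M[G_\eta][k]\lhd M[G_\zeta]$ for all sufficiently large $\zeta<\lambda$.

(2) Let $\gamma<\lambda$, let $K$ be $\PP_\gamma$--generic over $M$, and suppose $M[K]\lhd M[G_\eta]$ for some $\eta<\lambda$. Then $K$ extends to a $\PP_\lambda$--generic $G'$ over $M$ such that $M[G']$ and $M[G]$ have the same subsets of $\kappa$.
\end{lemma}

\pf (1) Take $\xi\geqslant\eta$ with $\QQ_\xi=\RR$, and let $k$ be the filter added at stage $\xi$. By the product lemma, $M[G_{\xi+1}]$ is an extension of $M[G_\eta][k]$ by $\PP_{[\eta,\xi)}$. This poset is tame there by Lemma 7(2).

(2) Let $D\in M$ be dense in $\PP_\lambda$. We may take $\eta$ as large as we wish. We shall extend $K$ to a filter $K'$ on a longer initial part of the iteration, so that $K'$ satisfies the same hypothesis, meets $D$, and has $G_\eta\in M[K']$.

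Choose $p\in D$ with $p\res\gamma\in K$. Write $M[G_\eta]=M[K][l]$, where $l$ is generic for a tame poset $\QQ\in M[K]$. Choose $\xi>\gamma$ above the support of $p$ such that $\dot\QQ_\xi$ is a $\PP_\gamma$--name which $K$ interprets as $\QQ$. In $M[K]$ let $\RR$ be the part of $\PP_{[\gamma,\xi)}$ below $p$. It is tame in $M[K]$, hence in $M[G_\eta]$. Take $k$ from (1). Then $k\times l$ is generic over $M[K]$. So $K'=K*k*l$ is $\PP_{\xi+1}$--generic, contains $p$, and satisfies $M[K']=M[G_\eta][k]$. It is as required.

Since $M$ is countable, we can repeat this step $\omega$ times, treating every $D$ and letting $\eta$ and $\xi$ tend to $\lambda$. The union $G'$ of the filters is generic. Each $M[G_\eta]$ is included in some $M[G'_\xi]$, and conversely. By the chain condition the two extensions have the same subsets of $\kappa$.\quad$\square$

\begin{theorem}
Suppose there is an inaccessible cardinal above $\kappa$. Let $\mu$ be $2$ or an infinite regular cardinal with $\mu\leqslant\kappa$. Then in a generic extension with no new short sequences

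(1) every $X\subseteq\kappa^\kappa$ in $\LP$ satisfies $PSP(X)$, and satisfies $ODD^d(X)$ whenever $2\leqslant d<\mu$,

(2) $ODD^\mu$ fails for a closed set, and if $\mu=2$, then $OGD$ fails for that set.
\end{theorem}

\pf The model is $M[G]$.

(1) Let $\HH$ be a box--open $d$--dihypergraph on $X$, where either $d<\mu$ or $\HH$ is the complete graph. Choose $B\subseteq(\kappa^{<\kappa})^d$ so that a sequence in $X^d$ belongs to $\HH$ exactly when it extends a member of $B$. For the complete graph take all incomparable pairs. Call a tree $T$ {\em free} if $T^d\cap B=\emptyset$. In that case $[T]\cap X$ is independent.

The set $X$ is definable in $\LP$ from an ordinal and a subset of $\kappa$. Choose $\gamma<\lambda$ so that this subset and $B$ lie in $W=M[G_\gamma]$. In $M[G]$ there are only $\kappa$ subtrees of $\kappa^{<\kappa}$ which belong to $W$. So if $X$ is not a union of $\kappa$ independent sets, then some $x\in X$ is a branch of no free tree of $W$.

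Choose $\gamma'>\gamma$, a $\PP_{\gamma'}$--name $\dot x$ for $x$, and $p\in G_{\gamma'}$ which forces in $\PP_\lambda$ that $\dot x$ satisfies the definition of $X$. Here the parameter is given by a $\PP_\gamma$--name. In $W$ let $\RR$ be the part of $\PP_{[\gamma,\gamma')}$ below a condition which extends $p$ and forces that $\dot x$ is a branch of no free tree of $W$. Each $r\in\RR$ forces $\dot x$ to be a branch of
\[\{v:(\exists r'\leqslant r)(r'\forces v\subseteq\dot x)\}.\]
So this tree is not free, which is $(*)$.

Take $\EE$ from Lemma 9, and take an $\EE$--generic $F$ over $W$ from Lemma 10(1). Define $f(b)=\bigcup_\xi u_{b\upharpoonright\xi}$ for $b\in d^\kappa\cap M[G]$. This map is continuous. Given $b$, take $\zeta$ with $b\in M[G_\zeta]$ and $W[F]\lhd M[G_\zeta]$. By Lemma 9(b) we have $f(b)=\dot x^K$ for a $\PP_{\gamma'}$--generic $K$ which extends $G_\gamma$, contains $p$, and satisfies $M[K]\lhd M[G_\zeta]$. Extend $K$ to $G'$ by Lemma 10(2). The models $M[G']$ and $M[G]$ have the same $\LP$, and $p\in G'$. Hence $f(b)\in X$. By Lemma 9(a), $f$ is a homomorphism. For the complete graph $s\mapsto u_s$ is an embedding, so we obtain $PSP(X)$.

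(2) Put a sequence $\langle(w_j,z_j):j<\mu\rangle$ of elements of $X_*$ into $\HH$ if, for some $\xi$, the values $w_j(\xi)$ are nonzero and pairwise distinct. This is a box--open dihypergraph, and for $\mu=2$ it is an open graph.

The first coordinates of an independent set follow a single slalom. Any $\kappa$ slaloms lie in some $M[G_\gamma]$, and a later stage which forces with $\JJ$ adds an element of $X_*$ whose first coordinate follows none of them. So $X_*$ is not a union of $\kappa$ independent sets.

Suppose $f:\mu^\kappa\to X_*$ is a continuous homomorphism. Code $f$ by recording which basic open sets it maps into which. The code lies in some $W=M[G_\gamma]$. Take $b\in M[G]$ which is $\mu^{<\kappa}$--generic over $W$. Then $f(b)\in W[b]$. In $M$ the product $\PP_\gamma\times\mu^{<\kappa}$ is almost closed, and a witness for $\PP_\gamma$ is also a witness for the product. By Lemma 6(2), the first coordinate of $f(b)$ follows a slalom $\varphi\in W$.

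Now let $s\in\mu^{<\kappa}$, and choose $b_j\supseteq s\cat j$ for $j<\mu$. The first coordinates of the $f(b_j)$ take $\mu$ different nonzero values at one place, so one of them does not follow $\varphi$. By continuity the code shows this failure on an initial segment of that $b_j$. So the nodes on which the code shows such a failure form a dense set, and this set lies in $W$. This contradicts the genericity of $b$.\quad$\square$

\bigskip

\noindent{\bf Remarks:}\quad (1) Taking $\mu=d^+$ shows that, for infinite $d<d'\leqslant\kappa$, $ODD^d$ for all sets in $\LP$ does not imply $ODD^{d'}$ for closed sets. Taking $\mu=\omega$ separates the finite dimensions from $\omega$. The method does not separate two finite dimensions from each other, because Claim 9.2 takes unions of $d$ slaloms.

(2) The theorem also yields a model for the notion of definability used in [Sc] and [SS]. Let $Z$ be a Cohen subset of $\kappa^+$, generic over $M[G]$. Then $\LP[Z]$ satisfies $Z\!F\!C$, and its $\kappa$--sequences of ordinals lie in $\LP$. By homogeneity, so does every set of words definable there from such a sequence. The free trees, slaloms and continuous maps used above are coded by subsets of $\kappa$, so both conclusions pass to this model.

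\section{An Old Result From a Weaker Hypothesis}

Friedman [Fr] obtained Silver's dichotomy by collapsing a Silver indiscernible to $\kappa^+$ over $L$. We show that any inaccessible cardinal will do. As in his proof, and in the lemma of Kunen given in [JS, Lemma 1], we compare mutually generic copies of one name. If the copies can always be made inequivalent, there is a perfect set of classes. The problem is to count the names whose copies are equivalent. We do this by adapting an idea of Stern [St], which on the classical Baire space bounds the number of pinned names for a Borel equivalence relation (see [LZ, Chapter 2]).

A {\em Borel code} is a formula built from the constants true and false and the statements $x(\xi)=\eta$ by negations and conjunctions of length at most $\kappa$. The constants and these statements have rank $0$, and every other code has larger rank than its parts. Whether a given word satisfies a given code is absolute.

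Let $\sigma$ be a $\PP$--name for a word. For $p\in\PP$ define by recursion the $\alpha$--{\em type} $tp_\alpha(p,\sigma)$ to be the pair consisting of
\[\{(\xi,\eta):p\forces\sigma(\xi)=\eta\}\quad\mbox{and}\quad\langle\{tp_\beta(q,\sigma):q\leqslant p\}:\beta<\alpha\rangle.\]
The $\alpha$--type determines the $\beta$--type for $\beta<\alpha$. If $\lambda>\kappa$ is inaccessible and $\alpha<\lambda$, then by induction on $\alpha$ there are fewer than $\lambda$ possible $\alpha$--types, over all posets together.

\begin{lemma}
In a model $W$ let $\sigma$ and $\sigma'$ be names for words in posets $\PP$ and $\PP'$, and suppose $tp_\alpha(p,\sigma)=tp_\alpha(p',\sigma')$. Let $W'\supseteq W$ be a model and let $\chi\in W'$ be a Borel code of rank at most $\alpha$. Then, over $W'$, $p\forces\chi(\sigma)$ if and only if $p'\forces\chi(\sigma')$.
\end{lemma}

\pf We use induction on $\chi$, for all $\alpha$, $p$ and $p'$ at once. For rank $0$ the forcing relation is the same over $W$ and $W'$, and it is recorded in the first coordinate of the type. A conjunction is forced exactly when all its parts are forced. Finally let $\chi=\neg\chi_0$, where $\chi_0$ has rank $\beta<\alpha$. Then $p$ forces $\chi(\sigma)$ exactly when no $q\leqslant p$ forces $\chi_0(\sigma)$. The same $\beta$--types occur below $p$ and below $p'$, so the induction hypothesis applies.\quad$\square$

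\begin{theorem}
Let $\lambda>\kappa$ be inaccessible in a model $V$, and let $G$ be $Lv(\lambda,\kappa)$--generic over $V$. Then in $V[G]$ every Borel equivalence relation on $\kappa^\kappa$ has at most $\kappa$ classes or a perfect set of pairwise inequivalent words.
\end{theorem}

\pf Fix a code in two variables for the relation $E$. It has some rank $\alpha<\lambda$ and lies in some $W=V[G_\gamma]$. In forcing statements $E$ stands for this code. Below, $\PP$ ranges over the parts of the collapse between $\gamma$ and an ordinal below $\lambda$, and $\sigma\in W$ ranges over the $\PP$--names for words. Every word in $V[G]$ has the form $\sigma^g$ for such a name and a filter $g$ generic over $W$. Call $p\in\PP$ {\em pinned} for $\sigma$ if, over $W$, the pair $(p,p)$ forces in $\PP\times\PP$ that the two copies of $\sigma$ are $E$--related.

Case 1:\quad For some $\PP$, $\sigma$ and $p$, no $q\leqslant p$ is pinned.

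Work in $V[G]$. List the dense open subsets of $\PP\times\PP$ which lie in $W$ as $\langle D_\xi:\xi<\kappa\rangle$. The collapse has a Cohen subset of $\kappa$ as a factor, so $\diamondsuit_\kappa$ holds. We use it in a familiar way (compare [SV]). Fix $s_\xi,t_\xi\in2^\xi$ such that every pair from $2^\kappa$ has restrictions $(s_\xi,t_\xi)$ for stationarily many $\xi$.

Define $p_s\leqslant p$ for $s\in2^{<\kappa}$ level by level, taking lower bounds at limits. At level $\xi$, if $s_\xi\not=t_\xi$, first strengthen $(p_{s_\xi},p_{t_\xi})$ into $\bigcap_{\zeta<\xi}D_\zeta$. Then for each $s\in2^\xi$ choose $p_{s\cat0},p_{s\cat1}\leqslant p_s$ which decide $\sigma\res\xi$ and together force that the two copies of $\sigma$ are not $E$--related.

For $b\in2^\kappa$ let $g_b$ be the filter generated by the conditions along $b$. If $b\not=b'$, then $g_b\times g_{b'}$ is generic over $W$. So $\sigma^{g_b}$ and $\sigma^{g_{b'}}$ are inequivalent. The map $b\mapsto\sigma^{g_b}$ is a continuous injection, and its range contains the required perfect set.

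Case 2:\quad The pinned conditions are dense for all $\PP$ and $\sigma$.

For each word $x$ choose $\PP$, $\sigma$, $g$ and a pinned $p\in g$ with $x=\sigma^g$. Assign to $x$ the type $tp_\alpha(p,\sigma)$, computed in $W$. There are at most $\kappa$ such types in $V[G]$. So it suffices to show that two words $x=\sigma^g$ and $x'=(\sigma')^{g'}$ with the same type are equivalent. Let $p\in\PP$ and $p'\in\PP'$ be the conditions chosen for them.

Take $\eta<\lambda$ above $\gamma$ with $g,g'\in V[G_\eta]$. The poset $\PP$ is $\kappa$--closed and has only $\kappa$ dense subsets in that model, as counted in $V[G]$. So $V[G]$ contains a $\PP$--generic filter $h$ over $V[G_\eta]$ with $p\in h$. Put $y=\sigma^h$. By the product lemma, both $g$ and $g'$ are generic over $W[h]$.

Since $p$ is pinned, it forces $y\,E\,\sigma$ over $W[h]$. Substituting $y$ into the code of $E$ gives a code in $W[h]$ of rank at most $\alpha$. By Lemma 12, $p'$ forces $y\,E\,\sigma'$ over $W[h]$. Hence $y\,E\,x$ and $y\,E\,x'$ hold in $V[G]$, where $E$ is an equivalence relation. So $x\,E\,x'$.\quad$\square$

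\bigskip

\noindent{\bf Remark:}\quad Silver's dichotomy implies $PSP$ for analytic sets. Given a closed set of pairs, call two of its elements equivalent if they have the same first coordinate, and make its complement a single class. So the dichotomy fails in the model of Theorem 5, although all Borel sets have $PSP$ there. By Theorem 13 and Solovay's theorem, $C\!H$ together with Silver's dichotomy at $\omega_1$ is equiconsistent with an inaccessible cardinal.

\end{document}
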